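\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand\Cay{{\rm Cay}}
\newcommand\PSL{{\rm PSL}}
\newcommand\PG{{\rm PG}}
\newcommand\PGL{{\rm PGL}}
\newcommand\AGL{{\rm AGL}}
\newcommand\PGammaL{{\rm P}\Gamma{\rm L}}
\newcommand\GL{{\rm GL}}
\newcommand\Aut{{\rm Aut}}
\newcommand\K{{\rm K}}
\newcommand\Ha{{\rm H}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}

\begin{document}
\title[Arc-transitive bicirculants: a short proof]{A short proof of the characterisation of arc-transitive bicirculants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devillers, Giudici and Jin showed that each finite connected arc-transitive bicirculant other than $\K_2$ is a normal $r$-cover of a graph from an explicit list. We give a short proof of their theorem. We keep the classification of primitive groups having an element with one cycle or two equal cycles. The other classification theorems and the computer calculations of the original proof are replaced by elementary arguments.
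\end{abstract}

\maketitle

\noindent{\bf Keywords:} bicirculant, arc-transitive graph, normal quotient, two-graph.

\noindent{\bf Math. Subj. Class.:} 05E18; 20B25

\section{Introduction}

A \emph{bicirculant} is a graph with an automorphism that splits the vertex set into two cycles of equal length, and a \emph{circulant} is a graph with an automorphism that permutes all the vertices in one cycle. The structure of arc-transitive circulants was found by Kov\'acs \cite{Kovacs} and Li \cite{Li05}. Early work on arc-transitive bicirculants restricted the order or the valency: see \cite{CO} for order twice a prime, and \cite{Pisanski}, \cite{KKMW} and \cite{AHK} for valencies three, four and five. Devillers, Giudici and Jin \cite{DGJ} then described the whole family by means of normal quotients. The purpose of this paper is to give a simpler proof of their result.

For a partition $\cB$ of the vertex set of a graph $\Gamma$, the \emph{quotient graph} $\Gamma_\cB$ has the parts as its vertices, two parts being adjacent when some edge of $\Gamma$ joins them. We write $\Gamma_N$ for $\Gamma_\cB$ when the parts are the orbits of an intransitive normal subgroup $N$ of a vertex-transitive group of automorphisms. If, whenever $B$ and $C$ are adjacent in $\Gamma_N$, each vertex of $B$ has exactly $r$ neighbours in $C$, then $\Gamma$ is a \emph{normal $r$-cover} of $\Gamma_N$. The graphs named below are defined in Subsection \ref{ss:graphs}.

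\begin{theo}[Devillers, Giudici and Jin]\label{main}
Let $\Gamma\neq\K_2$ be a finite connected $G$-arc-transitive graph, and suppose that some element of $G$ has exactly two cycles on the vertices, of equal length. Let $N$ be maximal among the normal subgroups of $G$ with at least three orbits. Then $\Gamma$ is a normal $r$-cover of $\Gamma_N$ for some $r$, and $\Gamma_N$ is in the following list:
\begin{enumerate}[{\rm (a)}]
\item $\K_{n,n}$ with $n\geqslant2$;
\item $\K_n$, $\K_{n[2]}$ or $\K_{n,n}-n\K_2$ with $n\geqslant3$;
\item $G(2p,e)$ with $p$ prime, $e>1$ and $e\mid p-1$;
\item $B(\PG(d-1,q))$ or $B'(\PG(d-1,q))$ with $d\geqslant3$ and $q$ a prime power;
\item $\Cay(p,e)$ with $p$ prime, $e$ even and $e\mid p-1$;
\item $B'(H(11))$;
\item the Petersen graph, $\Ha(2,4)$, the Clebsch graph, or the complement of one of these.
\end{enumerate}
Conversely, every graph in the list is an arc-transitive bicirculant, or else is an arc-transitive circulant with a normal $1$-cover that is an arc-transitive bicirculant.
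\end{theo}

The choice $G=\Aut(\Gamma)$ gives \cite[Theorem 1.1]{DGJ}.

Call a permutation \emph{long} if it has just one cycle, or just two cycles and these have the same length; fixed points count as cycles. The primitive groups containing a long element were determined by Jones \cite{Jones}, Li \cite{Li03} and M\"uller \cite{Muller}, using the classification of finite simple groups. Both the proof in \cite{DGJ} and ours rely on this list and on standard facts about the groups in it. In addition, the proof in \cite{DGJ} uses the Kov\'acs--Li theorem, a theorem of Li and Praeger \cite{LP} on quasiprimitive groups, the classifications of arc-transitive graphs of orders $p$ and $2p$ \cite{Chao,CO}, the classification of antipodal distance-transitive covers of complete graphs \cite{GLP}, and calculations in \textsc{Magma}. We need none of these, and we do not treat circulant and bicirculant quotients separately.

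Our argument runs as follows. In Section \ref{s:red} we pass to $\Gamma_N$, and note that an invariant partition of this graph with at least three parts has parts of size at most two. These two ideas come from \cite[Theorem 3.3 and Lemma 4.1]{DGJ}. We then ask whether the group is primitive on some such partition. Section \ref{s:prim} deals with the case where it is. Here a Jordan block finds the four sporadic graphs on $16$ vertices, and a product of signs disposes of parts of size two. Section \ref{s:bip} deals with the case where it is not. The graph is then bipartite, and a nonabelian socle must act inequivalently on the two halves, which removes almost every group in the list at once. Classical ideas that we reuse are credited where they occur.

\section{Preliminaries}

This section fixes notation, proves the converse part of Theorem \ref{main}, and states the group theory that we quote.

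\subsection{Groups and graphs}\label{ss:gg}

Graphs are finite, simple and undirected, and our terminology for permutation groups is that of \cite{DM}. We write $V(\Gamma)$ for the vertex set of $\Gamma$ and $\Gamma(u)$ for the set of neighbours of $u$. For an abelian group $A$ and $S=-S\subseteq A\setminus\{0\}$, the graph $\Cay(A,S)$ has vertex set $A$, with $x$ adjacent to $y$ when $y-x\in S$.

Let $\Gamma$ be connected and \emph{$G$-arc-transitive}, that is, let $G\leqslant\Aut(\Gamma)$ be transitive on ordered pairs of adjacent vertices. No block of $G$ other than $V(\Gamma)$ contains an edge, since otherwise every edge would lie inside an image of that block. Hence a $G$-invariant partition with two parts must be the unique bipartition of $\Gamma$. When $\Gamma$ is bipartite, $G^+$ denotes the subgroup of index two in $G$ preserving each half.

\subsection{The graphs in Theorem \ref{main}}\label{ss:graphs}

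The graph $\K_{n[2]}$ is the complete graph $\K_{2n}$ with a perfect matching removed. For $S\subseteq\Z_n$, let $\Sigma(n,S)$ have vertices $x$ and $x'$ for $x\in\Z_n$, and edges $\{x,y'\}$ for $y-x\in S$. Then $\K_{n,n}=\Sigma(n,\Z_n)$ and $\K_{n,n}-n\K_2=\Sigma(n,\Z_n\setminus\{0\})$. If $L$ is the subgroup of order $e$ in $\Z_p^*$, then $G(2p,e)=\Sigma(p,L)$ and, for $e$ even, $\Cay(p,e)=\Cay(\Z_p,L)$.

Throughout, $\cD$ denotes one of the following symmetric designs, each with an associated group $T(\cD)$:
\begin{itemize}
\item the points and hyperplanes of $\PG(d-1,q)$, where $d\geqslant3$, with $T(\cD)=\PSL(d,q)$;
\item the design $H(11)$, whose points are the elements of $\Z_{11}$ and whose ``hyperplanes'' are the translates of $\{1,3,4,5,9\}$, with $T(\cD)=\PSL(2,11)$.
\end{itemize}
The bipartite graphs $B(\cD)$ and $B'(\cD)$ join a point to the hyperplanes that do, respectively do not, contain it. Thus $B(H(11))\cong G(22,5)$. The group $T(\cD)$ acts on $\cD$, and is $2$-transitive on points and on hyperplanes. The stabiliser of a point has two orbits on hyperplanes, namely those containing the point and the rest, and these orbits have different lengths. Also, $\cD$ admits a cyclic group that is regular on points and on hyperplanes (a Singer group, or $\Z_{11}$), so $B(\cD)$ and $B'(\cD)$ have the form $\Sigma(n,S)$.

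The Petersen graph is the disjointness graph on the $2$-subsets of a $5$-set. Finally, take a basis $e_1,\dots,e_4$ of $\Z_2^4$, and put
\[
E=\{e_1,e_2,e_3,e_4\},\qquad w=e_1+e_2+e_3+e_4.
\]
The Hamming graph $\Ha(2,4)$ is $\Cay(\Z_2^4,E\cup\{e_1+e_3,e_2+e_4\})$. The folded $5$-cube is $\Cay(\Z_2^4,E\cup\{w\})$, and its complement is the Clebsch graph.

\subsection{Basic lemmas}

We begin with the converse part of Theorem \ref{main}. The covers are those used in \cite[Lemma 2.6]{DGJ}.

\begin{lemma}\label{converse}
Each graph of even order in Theorem \ref{main}{\rm (a)--(g)} is an arc-transitive bicirculant. Each one of odd order is an arc-transitive circulant with a normal $1$-cover that is an arc-transitive bicirculant.
\end{lemma}

\begin{proof}
The graphs $\K_n$, $\K_{n[2]}$ and $\Cay(p,e)$ are circulants, and are arc-transitive under $S_n$, $S_2\wr S_n$ and $\Z_p{:}L$ respectively. A circulant of even order is a bicirculant, by squaring a full cycle.

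Every $\Sigma(n,S)$ is a bicirculant, by translation, and $x\leftrightarrow(-x)'$ is an automorphism interchanging its halves. It is therefore arc-transitive provided that the stabiliser of one vertex is transitive on its neighbours. This is clear for $\K_{n,n}$ and $\K_{n,n}-n\K_2$. For $G(2p,e)$ use $L$, and for $B(\cD)$ and $B'(\cD)$ use $T(\cD)$.

The graphs in (g) are the orbital graphs of the rank three groups $S_5$, $S_4\wr S_2$ and $\Z_2^4{:}S_5$. A $5$-cycle of $S_5$ has two cycles of length five on $2$-subsets. The four graphs on $\Z_2^4$ admit the map $x\mapsto xa+e_1$, where $a$ is the linear map that shifts $e_1,\dots,e_4$ cyclically. The fourth power of this map is translation by $w$, so the map has two cycles of length eight.

The graphs of odd order are $\K_n$ with $n$ odd and $\Cay(p,e)$. They are the quotients of $\K_{n,n}-n\K_2$ and $G(2p,e)$ by the automorphism $z\colon x\leftrightarrow x'$. These are $1$-covers, and $\langle z\rangle$ is normal in the arc-transitive groups $S_n\times\langle z\rangle$ and $(\Z_p{:}L)\times\langle z\rangle$ respectively.
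\end{proof}

The next lemma is a form of the classical fact that $-1$ is not a multiplier of a non-trivial cyclic difference set \cite{Johnsen,Yates}. We include a proof.

\begin{lemma}\label{notcirc}
Neither $B(\cD)$ nor $B'(\cD)$ is a circulant.
\end{lemma}

\begin{proof}
Each of these graphs is connected, with halves of size $m\geqslant7$ and valency $k$, where $2\leqslant k\leqslant m-2$. Any two vertices in the same half have a constant number $\lambda<k$ of common neighbours. Suppose that the graph is $\Cay(\Z_{2m},S)$. Its halves are then the even and the odd residues, so $S$ consists of odd residues. For even $g\neq0$, the involution $x\mapsto g-x$ permutes the common neighbours of $0$ and $g$, whence
\[
\lambda\equiv|\{s\in S: 2s=g\}|\pmod 2.
\]
The solutions of $2x=2s$ are $s$ and $s+m$. If $m$ is odd, it follows that an odd residue $s\neq m$ lies in $S$ exactly when $\lambda$ is odd. Then $k\leqslant1$ or $k\geqslant m-1$, a contradiction. If $m$ is even, then $g=4$ shows that $\lambda$ is even, and $g=2s$ for $s\in S$ shows that $S+m=S$. So $0$ and $m$ have the same neighbours, contradicting $\lambda<k$.
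\end{proof}

\subsection{Some group theory}

The next statement collects what we need from \cite{Jones} and \cite[Corollary 1.2]{Li03} for one cycle, and from \cite[Theorem 3.3]{Muller} for two cycles. The case of equal cycles in M\"uller's theorem is also set out in \cite[Theorem 2.3]{KR}.

\begin{theo}[Jones, Li, M\"uller]\label{list}
Let $X$ be a primitive group of degree $m\geqslant2$ containing a long element, and let $T$ be its socle. Then one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $m$ is prime and $T=\Z_m$;
\item $m=2^c\in\{4,8,16\}$ and $T=\Z_2^c\leqslant X\leqslant\AGL(c,2)$;
\item $m=10$ and $T=A_5$, acting on $2$-subsets;
\item $T=A_m$ with $m\geqslant5$, or $T=M_m$ with $m\in\{11,12,22,23,24\}$;
\item $T=\PSL(2,11)$ with $m=11$, or $T$ is a simple group $\PSL(d,q)$, $d\geqslant2$, acting on the points of $\PG(d-1,q)$.
\end{enumerate}
The group $X$ is $2$-transitive, except possibly in {\rm (i)}, in {\rm (iii)}, and in {\rm (ii)} with $m=16$.

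If $X$ contains an $m$-cycle and is not as in {\rm (i)}, then $X$ is $2$-transitive. If in addition $m$ is even, then $X=S_m$, or $\PGL(d,q)\leqslant X\leqslant\PGammaL(d,q)$ acting on points.
\end{theo}

We also quote the action of outer automorphisms on point stabilisers. For (iv) and (v) see \cite[Section 7.4]{Cameron} and \cite[Section 7.7]{DM}. In (iii) the point stabilisers are the normalisers of the Sylow $3$-subgroups.

\begin{lemma}\label{classes}
In cases {\rm (iii)--(v)} of Theorem \ref{list}, suppose that an automorphism of $T$ maps the conjugacy class of point stabilisers to a different class. Then either $(T,m)$ is $(A_6,6)$ or $(M_{12},12)$, or $T=T(\cD)$ for some $\cD$ and the two classes consist of the stabilisers of the points and of the hyperplanes of $\cD$.
\end{lemma}

\section{Reduction result}\label{s:red}

In this section we reduce Theorem \ref{main} to the following situation. A pair $(\Gamma,G)$ is \emph{basic} if $\Gamma$ is a connected $G$-arc-transitive graph with at least three vertices, $G$ contains a long element, and each non-trivial normal subgroup of $G$ has at most two orbits. For such a pair, $\Gamma$ has valency at least two, and $G$ is faithful on every invariant partition with at least three parts.

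\begin{lemma}\label{blocks}
Let $G$ be a transitive permutation group on $\Omega$ with a long element $h$, and let $\cB$ be a $G$-invariant partition. Then $h$ is long on $\cB$. If $G$ is faithful on $\cB$, then either the parts are singletons, or they have size two and $h$ is a single cycle on $\cB$.
\end{lemma}

\begin{proof}
Clearly $h$ has at most two cycles on $\cB$. If it has two, then their unions are its two cycles on $\Omega$, so they have equal length. If $G$ is faithful on $\cB$ and the parts are not singletons, then
\[
|\Omega|/2\leqslant|\langle h\rangle|\leqslant|\cB|\leqslant|\Omega|/2,
\]
and equality holds throughout.
\end{proof}

\begin{lemma}\label{reduction}
Under the hypotheses of Theorem \ref{main}, $\Gamma$ is a normal $r$-cover of $\Gamma_N$ for some $r$, and $(\Gamma_N,G/N)$ is basic.
\end{lemma}

\begin{proof}
By arc-transitivity, $r=|\Gamma(u)\cap v^N|$ is the same for all arcs $(u,v)$. If $B$ and $C$ are adjacent $N$-orbits, then the transitivity of $N$ on $B$ gives each vertex of $B$ a neighbour in $C$, and hence $r$ neighbours in $C$. The graph $\Gamma_N$ is connected and $G$ is transitive on its arcs. By maximality, $N$ is the kernel of this action, and each non-trivial normal subgroup of $G/N$ has at most two orbits. Lemma \ref{blocks} supplies a long element.
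\end{proof}

One easy case will recur, so we settle it now.

\begin{lemma}\label{prime}
If $(\Gamma,G)$ is basic and $G$ has a normal subgroup $P$ of prime order $p$, then $\Gamma$ is $\K_{p,p}$, $G(2p,e)$ with $e>1$, or $\Cay(p,e)$ with $e$ even.
\end{lemma}

\begin{proof}
Either $P$ is regular, or it has two regular orbits and these are the halves of $\Gamma$. Fix a vertex $u$, and let $\Delta$ be the $P$-orbit containing $\Gamma(u)$. As $G_u$ normalises $P$, it induces a subgroup of $\AGL(1,p)$ on $\Delta$, and so is transitive on $\Delta$ or fixes some $v\in\Delta$. In the first case $\Gamma=\K_{p,p}$.

In the second case, take $v=u$ if $P$ is transitive. We have $(v^x)^g=v^{g^{-1}xg}$ for $x\in P$ and $g\in G_u$. Thus $\Gamma(u)=\{v^x:x\in L\}$, where $L$ is an orbit of $G_u$ acting on $P$ by conjugation, and $e=|L|>1$. Identify $P$ with $\Z_p$ so that $L$ contains the residue $1$. Then $L$ is a subgroup of $\Z_p^*$, and $u^x$ is adjacent to $v^y$ exactly when $y-x\in L$. If $P$ has two orbits, then $\Gamma=G(2p,e)$. If $P$ is transitive, then $L=-L$, so $e$ is even and $\Gamma=\Cay(p,e)$.
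\end{proof}

\section{Basic pairs with a faithful primitive quotient}\label{s:prim}

Here we consider the basic pairs for which $G$ is primitive on some invariant partition with at least three parts. By Lemma \ref{blocks}, the parts have size one or two.

\begin{prop}\label{one}
If $(\Gamma,G)$ is basic and $G$ is primitive on $V(\Gamma)$, then $\Gamma$ is complete, is $\Cay(p,e)$, or is as in Theorem \ref{main}{\rm (g)}.
\end{prop}

\begin{proof}
Assume that $\Gamma$ is not complete, so that $G$ is not $2$-transitive, and apply Theorem \ref{list}. Case (i) gives $\Cay(p,e)$ by Lemma \ref{prime}, and case (iii) gives the Petersen graph or its complement. Otherwise $V=V(\Gamma)=\Z_2^4$ and $G=V{:}G_0$, where $G_0\leqslant\GL(4,2)$ is irreducible, and is intransitive on $V\setminus\{0\}$.

Let $h\colon x\mapsto xa+b$ be a long element of $G$, so $a\in G_0$. Since $h$ has order $8$ or $16$, the map $a$ is unipotent. Hence $(a+1)^4=0$, and $h^4$ is translation by
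\[
b(1+a+a^2+a^3)=b(a+1)^3.
\]
As $h^4\neq1$, we have $(a+1)^3\neq0$. So $a$ has a single Jordan block, $W=\ker(a+1)^3$ is a hyperplane, and $x,xa,xa^2,xa^3$ is a basis for every $x\notin W$. In particular, $\langle a\rangle$ has two orbits on $V\setminus W$.

Every $G_0$-orbit on $V\setminus\{0\}$ spans $V$, and so meets $V\setminus W$. There are therefore exactly two such orbits. The smaller one, $S$, has size at most $7$ and meets $V\setminus W$ in a basis $E=\{e_1,\dots,e_4\}$ that $a$ shifts cyclically. Now $W$ consists of the vectors of even weight, and the $\langle a\rangle$-orbits on $W\setminus\{0\}$ are $\{w\}$, $\{e_1+e_3,e_2+e_4\}$ and one of length four. The sum of the vectors in $S$ is fixed by $G_0$, so it is zero. This forces
\[
S=E\cup\{w\}\quad\text{or}\quad S=E\cup\{e_1+e_3,e_2+e_4\}.
\]
Since $\Gamma$ is $\Cay(V,S)$ or its complement, it is as in (g).
\end{proof}

In the next proof we first enlarge $\Gamma$ to a double cover of a complete graph; Kov\'acs and Ruff \cite[Section 4]{KR} use the same enlargement for blocks of size two. The function $t$ is the two-graph of this cover. The step for odd $n$ reproves the classical fact that a non-trivial regular two-graph has an even number of points, see \cite{Taylor}.

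\begin{prop}\label{two}
Let $(\Gamma,G)$ be basic, and suppose that $G$ is primitive on an invariant partition $\cB$ with $n\geqslant3$ parts of size two. Then $\Gamma$ is as in Theorem \ref{main}{\rm (a)--(c)}.
\end{prop}

\begin{proof}
By Lemma \ref{prime}, we may assume that $G$ has no normal subgroup of prime order. The action on $\cB$ is faithful, and contains an $n$-cycle by Lemma \ref{blocks}. So Theorem \ref{list} shows that this action is $2$-transitive and that $4$ divides $|G|$. In particular, any two parts are joined by an edge.

If some vertex is adjacent to both vertices of a part, then arc-transitivity gives $\Gamma=\K_{n[2]}$. Otherwise, the edges between any two parts lie in a unique perfect matching between those parts. These matchings form a connected $G$-invariant graph $\Gamma^*$ containing $\Gamma$.

Label the vertices of each part $A$ as $(A,1)$ and $(A,-1)$. For distinct parts $A,B$, let $s(A,B)$ be the sign such that $(A,i)$ and $(B,j)$ are adjacent in $\Gamma^*$ exactly when $ij=s(A,B)$. For distinct parts $A,B,C$, put
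\[
t(A,B,C)=s(A,B)\,s(B,C)\,s(C,A).
\]
This is $1$ if $A\cup B\cup C$ induces two triangles in $\Gamma^*$, and $-1$ if it induces a hexagon. So $t$ is independent of the labelling and is $G$-invariant. For any fourth part $D$ we have
\begin{equation}\label{cocycle}
t(A,B,C)=t(A,B,D)\,t(A,C,D)\,t(B,C,D).
\end{equation}

We claim that $t$ is constant. Suppose first that $n$ is odd. By $2$-transitivity, the sign $\delta=\prod_{D\neq A,B}t(A,B,D)$ does not depend on $A$ and $B$. Multiplying \eqref{cocycle} over the $n-3$ choices of $D$ gives $1=(\delta\,t(A,B,C))^3$, so $t(A,B,C)=\delta$. Now suppose that $n$ is even. The claim is clear if $G$ is $3$-transitive on $\cB$. If it is not, then by Theorem \ref{list} the parts are the points of $\PG(d-1,q)$, where $d\geqslant3$ and $\PGL(d,q)\leqslant G$. Hence $t$ takes a single value $\varepsilon$ on non-collinear triples. For collinear $A,B,C$, choosing $D$ off their line in \eqref{cocycle} gives $t(A,B,C)=\varepsilon^3=\varepsilon$. This proves the claim.

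Let $\varepsilon$ be the value of $t$. Fix $A$, and relabel the other parts so that $s(A,B)=\varepsilon$ for all $B\neq A$. Then $s(B,C)=\varepsilon$ for all distinct $B,C$. Since $\Gamma^*$ is connected, $\varepsilon=-1$ and $\Gamma^*=\K_{n,n}-n\K_2$.

As $4$ divides $|G|$, some involution in $G$ preserves both halves of $\Gamma^*$. By faithfulness it interchanges two parts, and so it interchanges the two edges of $\Gamma^*$ between them. One of these edges lies in $\Gamma$, so both do. By $2$-transitivity, $\Gamma=\Gamma^*$.
\end{proof}

\section{The remaining basic pairs}\label{s:bip}

We now finish the proof of Theorem \ref{main}. If a basic pair $(\Gamma,G)$ is not covered by Section \ref{s:prim}, then each maximal proper block of $G$ has exactly two images. By Subsection \ref{ss:gg}, $\Gamma$ is then bipartite and every proper block lies in one of its halves.

\begin{prop}\label{three}
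Let $(\Gamma,G)$ be basic, where $\Gamma$ is bipartite with halves $\Delta_0$ and $\Delta_1$ of size $n$. Suppose that every block of $G$ other than $V(\Gamma)$ lies in $\Delta_0$ or in $\Delta_1$. Then $\Gamma$ is $\K_{n,n}$, $\K_{n,n}-n\K_2$, $G(2p,e)$ with $e>1$, $B(\cD)$ or $B'(\cD)$.
\end{prop}

\begin{proof}
By Lemma \ref{prime}, we may assume that $G$ has no normal subgroup of prime order. We may also assume that $\Gamma$ is neither $\K_{n,n}$ nor $\K_{n,n}-n\K_2$, so its valency $k$ satisfies
\begin{equation}\label{valency}
2\leqslant k\leqslant n-2.
\end{equation}
Then $n\geqslant5$, for otherwise $\Gamma$ is an $8$-cycle and $G$ is dihedral with a centre of order two.

Take a block that is maximal among those properly contained in $\Delta_0$. Its images form a partition $\cB=\cB_0\cup\cB_1$, where $\cB_i$ consists of the $m\geqslant2$ parts in $\Delta_i$. Then $G^+$ is primitive on $\cB_0$ and $G$ is faithful on $\cB$. By Lemma \ref{blocks}, the parts have size at most two.

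We first show that $G^+$ is faithful on $\cB_0$. Let $J_i$ and $K_i$ be the kernels of $G^+$ on $\Delta_i$ and on $\cB_i$ respectively. The groups $J_0J_1$ and $K_0K_1$ are normal in $G$, so each is trivial or transitive on both halves. If $J_0\neq1$, then $J_0$ is transitive on $\Delta_1$ while fixing $\Delta_0$ pointwise, and so $k=n$, contrary to \eqref{valency}. Thus $G^+$ is faithful on $\Delta_0$. The orbits of $K_0$ on $\Delta_0$ have length at most two, so $K_0$ is abelian, as is its conjugate $K_1$. Since $K_0\cap K_1=1$, the group $K_0K_1=K_0\times K_1$ is abelian. Were it non-trivial, it would be regular on $\Delta_0$, giving $|K_0|=2$ and $n=4$. Hence $K_0=1$.

Let $h\in G$ be long, so that $h$ is long on $\cB$. If $h\in G^+$, then $\cB_0$ is one of its cycles. If not, then its cycles alternate between $\cB_0$ and $\cB_1$, and $h^2$ is long on $\cB_0$. In either case Theorem \ref{list} applies to $G^+$ acting on $\cB_0$. The socle $T$ of $G^+$ is normal in $G$. Hence $T$ is transitive on both halves, and case (i) does not occur.

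Nor does case (ii) with $m=16$. Indeed, there $h$ has order $16$ or $32$, so $G$ has an element $g$ of order $16$. The $2$-elements of $\Aut(T)=\GL(4,2)$ have order at most four, so $g^4\in C_{G^+}(T)=T$ and $g^8=1$, a contradiction.

Suppose that $T$ is nonabelian, so that $T_B\neq1$ for $B\in\cB$. The relation $T_B=T_C$ is a $G$-invariant equivalence relation on $\cB$, and it has more than one class because $T$ is faithful on $\cB$. The union of the parts in a class is a proper block of $G$, and so lies in one half. Therefore the stabilisers in $T$ of the members of $\cB_0$ and of $\cB_1$ form two different conjugacy classes. Conjugation by an element of $G\setminus G^+$ interchanges them, so Lemma \ref{classes} applies.

Only two possibilities now remain.

\smallskip
\emph{Case 1: $(T,m)$ is $(\Z_2^2,4)$, $(\Z_2^3,8)$, $(A_6,6)$ or $(M_{12},12)$.} For $B\in\cB_0$, the group $T_B$ is trivial, $A_5$ or $M_{11}$, and so has no subgroup of index two. As $T_B$ is transitive on $B$, we get $|B|=1$ and $n=m$. Thus $G^+$ is $2$-transitive on $\Delta_0$, and any two vertices of $\Delta_0$ have the same number $\lambda$ of common neighbours. Counting the paths of length two from a vertex gives $k(k-1)=\lambda(n-1)$. But $n-1$ is prime, which contradicts \eqref{valency}.

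\smallskip
\emph{Case 2: $T=T(\cD)$, acting on $\cB_0$ and $\cB_1$ as on the points and hyperplanes of $\cD$.} For $B\in\cB_0$, the two orbits of $T_B$ on $\cB_1$ have different lengths. Since $T_B$ is normal in $G_B$, they are also the orbits of $G_B$. By arc-transitivity one of them is the set of neighbours of $B$ in $\Gamma_\cB$, so $\Gamma_\cB$ is $B(\cD)$ or $B'(\cD)$. By Lemma \ref{notcirc}, $h$ is not a single cycle on $\cB$. Lemma \ref{blocks} now shows that the parts are singletons, and so $\Gamma=\Gamma_\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction}, $\Gamma$ is a normal $r$-cover of $\Gamma_N$ and the pair $(\Gamma_N,G/N)$ is basic. One of Propositions \ref{one}, \ref{two} and \ref{three} applies to this pair. Since $B(H(11))\cong G(22,5)$, each of them yields a graph in (a)--(g). The converse is Lemma \ref{converse}.
\end{proof}

\end{document}
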